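# A sharp local-to-global principle for quantum relative entropy decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wan and Wu proved a modified logarithmic Sobolev inequality (MLSI) for primitive KMS-symmetric quantum Markov semigroups. Their constant is quadratic in the BKM gap and inversely proportional to the index $C$. We remove both primitivity and symmetry, and show that the MLSI constant always equals the BKM gap up to a factor $64+12\log C$. In a finer bound the logarithm multiplies only the KMS relaxation time, and both leading coefficients are optimal. The results follow from a dimension-free inequality for arbitrary quantum channels.

## 1. Results

### Setting

All spaces are finite-dimensional. We write $\langle X,Y\rangle=\operatorname{Tr}X^*Y$, with norm $\|\cdot\|_2$, and $\|\cdot\|$ for the operator norm.

Let $P_t=e^{-t\mathcal L}$, $\mathcal L\ne0$, be a quantum Markov semigroup (QMS) on $M_d$ with a faithful invariant state. Its ergodic projection $E$ onto $\mathcal N=\ker\mathcal L$ is a faithful conditional expectation. The MLSI constant $\alpha$ is the largest number such that
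$$D(P_{t*}\rho\,\|\,E_*\rho)\le e^{-2\alpha t}D(\rho\,\|\,E_*\rho)$$
for all states $\rho$ and all $t\ge0$. The index $C$ is the least constant with $\rho\le CE_*\rho$ for all states. For a primitive QMS with invariant state $\sigma$, it equals $\|\sigma^{-1}\|$. The complete constants $\alpha^{\rm c}$ and $C_{\rm cb}$ are the infimum of $\alpha$ and the supremum of $C$ over the amplifications $\mathcal L\otimes\mathrm{id}_n$.

For a faithful invariant state $\sigma$ put
$$\mathbb M^{\rm GNS}_\sigma X=X\sigma,\qquad \mathbb M^{\rm KMS}_\sigma X=\sigma^{1/2}X\sigma^{1/2},\qquad \mathbb M^{\rm BKM}_\sigma X=\int_0^1\sigma^\theta X\sigma^{1-\theta}d\theta,$$
$$\lambda_\bullet(\sigma)=\inf_{EX=0,\ X\neq0}\frac{\operatorname{Re}\langle X,\mathbb M^\bullet_\sigma\mathcal LX\rangle}{\langle X,\mathbb M^\bullet_\sigma X\rangle}.$$
The GNS and KMS gaps, and the corresponding notions of symmetry, do not depend on $\sigma$ and are unchanged by amplification ([GG2, Proposition 4.1], [GW2, §2]). The BKM gap does depend on $\sigma$, and we set $\lambda_{\rm BKM}=\inf_\sigma\lambda_{\rm BKM}(\sigma)$. By [Wi], $\lambda_{\rm GNS}\le\min(\lambda_{\rm BKM},\lambda_{\rm KMS})$.

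### Previously known results

* Liu, Wan and Wu [LWW, Theorem 3.1] proved, for primitive KMS-symmetric semigroups,
$$\alpha\ge\frac{\lambda_{\rm BKM}^2}{14\,\|\mathcal L\|_{\rm BKM}\,(C-1)}.$$
They also gave a qubit generator $\mathcal L_0$ with $\lambda_{\rm BKM}=\lambda_{\rm KMS}=\frac12$ and $\lambda_{\rm GNS}=\alpha^{\rm c}=0$.
* Gao and Guo [GG1] identified positivity of $\lambda_{\rm BKM}$ as the criterion for an MLSI, and proved $\alpha^{\rm c}\gtrsim\lambda_{\rm GNS}/C_{\rm cb}$.
* In [GG2] they proved $\alpha\ge\frac{1-\log2}{4}\lambda_{\rm GNS}/(1+\log C)$, with complete and channel versions. This extends the GNS-symmetric results of [GR, GJLL]. For bimodule semigroups, [Bi] gives $\alpha^{\rm c}\ge\lambda_{\rm GNS}/(\log C_{\rm cb}+2.382)$.
* Gao and Wang proved $\alpha\gtrsim\lambda_{\rm KMS}/(1+\log C)$ for primitive semigroups [GW1]. Under KMS symmetry they proved $1/\alpha\lesssim t_0+(1+\log M)/\lambda_{\rm GNS}$, given conditional hyperboundedness with constant $M$ at time $t_0$ [GW2].

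We also use the following energy comparisons. For faithful $\rho$, with $\sigma=E_*\rho$ and $g=\sigma^{-1/4}\rho^{1/2}\sigma^{-1/4}$, let
$$I(\rho)=\operatorname{Tr}\mathcal L_*(\rho)(\log\rho-\log\sigma),\qquad \mathcal E(\rho)=\operatorname{Re}\langle g,\mathbb M^{\rm KMS}_\sigma\mathcal Lg\rangle .$$
Then
$$I\ge\pi\mathcal E\ \text{ under KMS symmetry},\qquad I\ge4\mathcal E\ \text{ under GNS symmetry}, \tag{0}$$
by [GW2, Theorem 5.1] and [Ba, Theorem 4.1] respectively. In general $I\ge\frac\pi2\mathcal E$ [GW2]. All three constants are optimal [Wa].

Outside the primitive case, the logarithmic bounds above all need a GNS gap. That gap can vanish while $\lambda_{\rm BKM}>0$. An example is $\mathcal L_0$ extended to $\mathbb C^2\oplus\mathbb C$, with dephasing between the two summands.

### New results

Put $c=1$ in general, $c=\pi/2$ under KMS symmetry, and $c=2$ under GNS symmetry.

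**Theorem 1.** For each $\varepsilon>0$ there is a constant $b_\varepsilon$, depending only on $\varepsilon$, such that every QMS with a faithful invariant state satisfies
$$\frac{\lambda_{\rm BKM}}{64+12\log C}\le\alpha\le\lambda_{\rm BKM},\tag{1}$$
$$\frac1\alpha\le\frac4{\lambda_{\rm BKM}}+\frac{6(5+\log C)}{c\,\lambda_{\rm KMS}},\tag{2}$$
$$\frac1{\sqrt\alpha}\le(1+\varepsilon)\left(\frac1{\sqrt{\lambda_{\rm BKM}}}+\sqrt{\frac{\log C+b_\varepsilon}{c\,\lambda_{\rm KMS}}}\right).\tag{3}$$
Moreover, fix a faithful invariant state $\sigma$ and $\kappa>1$. Let $\alpha(\sigma,\kappa)$ be the best rate for initial states with $E_*\rho=\sigma$ and $\rho\le\kappa\sigma$. Then (1)–(3) hold with $\alpha(\sigma,\kappa),\lambda_{\rm BKM}(\sigma),\kappa$ in place of $\alpha,\lambda_{\rm BKM},C$.

The last assertion is new even for primitive KMS-symmetric semigroups. It replaces the rate $\lambda_{\rm BKM}^2/(\|\mathcal L\|_{\rm BKM}\,\kappa)$ given by the proof in [LWW] with $\lambda_{\rm BKM}/(1+\log\kappa)$. It involves neither the dimension, nor $\|\sigma^{-1}\|$, nor the GNS gap.

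For channels, write $\|Z\|^2_{\bullet,\sigma}=\langle Z,(\mathbb M_\sigma^\bullet)^{-1}Z\rangle$. Let $\Phi$ be any channel, with its output restricted to the support of $\Phi(1)$. Let $E$ be any faithful conditional expectation on the input algebra, and let $\sigma=E_*\sigma$ be a faithful state. Define $\gamma_\bullet$ as the largest number in $[0,1]$ with
$$\|Z\|^2_{\bullet,\sigma}-\|\Phi Z\|^2_{\bullet,\Phi\sigma}\ge\gamma_\bullet\|Z-E_*Z\|^2_{\bullet,\sigma}\qquad\text{for all }Z.$$

**Theorem 2.** Suppose $\gamma_{\rm BKM}>0$. Let $\rho$ be a state with $E_*\rho=\sigma$ and $\rho\le\kappa\sigma$. Put $D=D(\rho\|\sigma)$ and $J=D-D(\Phi\rho\|\Phi\sigma)$. Then
$$D\le\left(\frac4{\gamma_{\rm BKM}}+\frac{6(5+\log\kappa)}{\gamma_{\rm KMS}}\right)J\le\frac{64+12\log\kappa}{\gamma_{\rm BKM}}\,J,$$
$$\sqrt D\le(1+\varepsilon)\left(\frac1{\sqrt{\gamma_{\rm BKM}}}+\sqrt{\frac{\log\kappa+b_\varepsilon}{\gamma_{\rm KMS}}}\right)\sqrt J .$$

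When $\mathcal N=\mathbb C1$, the number $\gamma_{\rm BKM}$ is exactly $\liminf_{\rho\to\sigma}J/D$. So for every channel, the local loss of relative entropy determines the worst loss on $\{\rho\le\kappa\sigma\}$ up to a factor $O(1+\log\kappa)$.

**Theorem 3.** Fix one of the three classes: general, KMS-symmetric or GNS-symmetric. Let $m(C)$ be the infimum of $\alpha/\lambda_{\rm KMS}$ over primitive semigroups in that class with $\lambda_{\rm KMS}>0$ and index at most $C$. Then
$$\lim_{C\to\infty}m(C)\log C=c .$$
In each class, the constant $c$ in (3) cannot be increased. The coefficient of $\lambda_{\rm BKM}^{-1/2}$ in (3) cannot be decreased, even under KMS symmetry.

Thus the best possible form of the Liu–Wan–Wu theorem in terms of the spectral gap is $\alpha\ge(\frac\pi2-o(1))\lambda_{\rm KMS}/\log C$. In the two symmetric classes the lower bound on $m$ already follows from (0) and the logarithmic Sobolev inequality of [BDR]. The new parts are the matching KMS example and the value $c=1$ in general, where the energy comparison gives only $\pi/4$.

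**Corollary 4.** Inequalities (1)–(3) hold with $\alpha^{\rm c},\lambda_{\rm GNS},C_{\rm cb}$ in place of $\alpha,\lambda_{\rm BKM},C$. In particular:

1. $\alpha^{\rm c}/\lambda_{\rm GNS}\to1$ whenever $\lambda_{\rm GNS}>0$ and $\lambda_{\rm GNS}(1+\log C_{\rm cb})/\lambda_{\rm KMS}\to0$.
2. GNS-symmetric semigroups with gap $\lambda$ satisfy $\alpha^{\rm c}\ge(2-o(1))\lambda/\log C_{\rm cb}$ as $C_{\rm cb}\to\infty$. The constant $2$ is that of classical reversible chains [DSC], and it is optimal.

The numerical constants in (1) and (2) are not optimized. When all three gaps are comparable, earlier explicit bounds can be numerically better.

## 2. Entropy is controlled by two variances

In Sections 2–4, $E$ is a faithful conditional expectation onto $\mathcal N$, $\rho$ is a faithful state, $\sigma=E_*\rho$, and $\rho\le\kappa\sigma$. Write $L_A,R_A$ for left and right multiplication, and
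$$\Delta=L_\sigma R_\sigma^{-1},\qquad f(y)=\int_0^1y^\theta d\theta=\frac{y-1}{\log y}.$$

We use the standard facts $E\Delta=\Delta E$ (Takesaki) and $E_*(Y\sigma)=E(Y)\sigma$. They give $E_*\mathbb M^\bullet_\sigma=\mathbb M^\bullet_\sigma E$, so $E_*$ is an orthogonal projection for each norm $\|\cdot\|_{\bullet,\sigma}$. The Hilbert–Schmidt projection $\Pi$ onto $\mathcal N\sigma^{1/2}=\sigma^{1/2}\mathcal N$ commutes with $\Delta$, and
$$\Pi(Y\sigma^{1/2})=E(Y)\sigma^{1/2},\qquad \Pi(\sigma^{1/4}Y\sigma^{1/4})=\sigma^{1/4}E(Y)\sigma^{1/4}.$$
In particular $\Pi$ is completely positive. For $N\ge1$ define
$$\xi=\Pi\sqrt\rho,\qquad \eta=\sqrt\rho-\xi,\qquad h=\|\eta\|_2,\qquad V_N=\Big\langle\eta,\frac{f(\Delta)}{f(N\Delta)^2}\,\eta\Big\rangle .$$
Both $\xi$ and $\eta$ are self-adjoint.

For commuting states, $(1+\log\kappa)h^2$ controls $D$. The term $V_N$ accounts for coherences between very different eigenvalues of $\sigma$. We will bound $h^2$ using the KMS gap and $V_N$ using the BKM gap.

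**Lemma 5.** We have $\sqrt{D(\rho\|\sigma)}\le\sqrt{V_N}+vh$, where
$$v=\sqrt{2+\log N}+\tfrac12(7+\log N)\sqrt{\kappa/N}.$$
If $\Delta\le N$, the term $\sqrt{V_N}$ can be omitted.

*Proof.* The spectral theorem gives the representation of [LR]:
$$D(\rho\|\sigma)=\int_0^\infty\frac{t\,\chi_t^2}{(1+t)^2}dt,\qquad \chi_t^2=\langle\rho-\sigma,(L_\rho+tR_\sigma)^{-1}(\rho-\sigma)\rangle .$$
By Cauchy–Schwarz,
$$\rho-\sigma=\sqrt\rho\,A+B\sqrt\sigma\quad\Longrightarrow\quad\chi_t^2\le\|A\|_2^2+t^{-1}\|B\|_2^2.\tag{4}$$

Since $\mathcal N\xi$ and $\xi\mathcal N$ are orthogonal to $\eta$, we have $E_*(\xi\eta+\eta\xi)=0$. Also $\xi^2\in\mathcal N\sigma$ is fixed by $E_*$. Hence
$$\sigma=\xi^2+\omega,\qquad \omega:=E_*(\eta^2)\ge0,\qquad\operatorname{Tr}\omega=h^2 .$$
It follows that $\rho-\sigma=\sqrt\rho\,\eta+B_0\sqrt\sigma$, where $B_0=(\eta\xi-\omega)\sigma^{-1/2}$. The matrix $B_0$ is the row $(\eta,-\omega^{1/2})$ times the column with entries $\xi\sigma^{-1/2}$ and $\omega^{1/2}\sigma^{-1/2}$. This column is an isometry. So $\|\xi\sigma^{-1/2}\|\le1$ and $\|B_0\|_2\le\sqrt2\,h$, and (4) gives
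$$\chi_t^2\le(1+2/t)h^2.\tag{5}$$

For $t\ge1$ we use a second decomposition. Put $\eta_t=t(\Delta+t)^{-1}\eta$, and apply (4) with
$$A=\eta-\eta_t,\qquad B=\xi\eta_t\sigma^{-1/2}+\eta\eta_t\sigma^{-1/2}+B_0 .$$
We have $\|\xi\eta_t\sigma^{-1/2}\|_2\le\|\Delta^{1/2}\eta_t\|_2$ and
$$\|A\|_2^2+t^{-1}\|\Delta^{1/2}\eta_t\|_2^2=\langle\eta,\Delta(\Delta+t)^{-1}\eta\rangle .$$

To bound the middle term of $B$, let $S=\eta\sigma^{-1/2}$, so that $\|S\|\le\sqrt\kappa+1\le2\sqrt\kappa$. The map
$$g_s=\frac{\sqrt{s\Delta}}{\Delta+s}=\int_{\mathbb R}\frac{(\Delta/s)^{i\tau}}{2\cosh\pi\tau}\,d\tau$$
has norm at most $\frac12$ for both $\|\cdot\|$ and $\|\cdot\|_2$. Since $\eta_t=\eta_1+\int_1^tg_s^2(\eta)\,ds/s$,
$$\eta\eta_t\sigma^{-1/2}=S\,g_1(\eta)+\int_1^t\eta\;g_s^2(S)\frac{ds}s .$$
Thus $\|\eta\eta_t\sigma^{-1/2}\|_2\le(1+\frac12\log t)\sqrt\kappa\,h$, and
$$\chi_t\le\langle\eta,\Delta(\Delta+t)^{-1}\eta\rangle^{1/2}+\tfrac12(5+\log t)\sqrt{\kappa/t}\;h.\tag{6}$$

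Put $\ell=\log N$. Use (5) for $t\le N$ and (6) for $t\ge N$. Since $\int_N^\infty(5+\log t)^2t^{-2}dt\le(7+\ell)^2/N$, Minkowski's inequality gives
$$\sqrt D\le\Big\langle\eta,\Big[\log(1+N)+\tfrac N{1+N}+\log\big(1+\tfrac\Delta N\big)\Big]\eta\Big\rangle^{1/2}+\tfrac12(7+\ell)\sqrt{\kappa/N}\,h .$$
At an eigenvalue $y=e^x$ of $\Delta$, the bracket is at most $2+\max(x,\ell)$. This proves the last assertion. For $x>\ell$,
$$\sqrt{2+x}-\sqrt{2+\ell}\le\frac{x-\ell}{\sqrt x}\le\frac{f(1/y)^{1/2}}{f(N/y)} .$$
Because $\eta=\eta^*$, replacing $\Delta$ by $\Delta^{-1}$ does not change $V_N$. One more application of Minkowski's inequality finishes the proof. ∎

## 3. The entropy loss controls $h$

Write $\rho'=\Phi\rho$, $\sigma'=\Phi\sigma$ and $J=D(\rho\|\sigma)-D(\rho'\|\sigma')$.

**Lemma 6.** We have $\gamma_{\rm KMS}h^2\le J$ and $\gamma_{\rm KMS}\ge\gamma_{\rm BKM}/2$.

*Proof.* We use the analytic function of [GW2, Proposition 3.1], which goes back to [KT], but only on half of the usual strip:
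$$\psi(z)=\operatorname{Tr}\big[\rho'^{\,z}\sigma'^{-z/2}\,\Phi(\sigma^{z/2}\rho^{1-z}\sigma^{z/2})\,\sigma'^{-z/2}\big].$$
It is entire and bounded on vertical strips, and $\psi(z)=1-Jz+O(z^2)$. Since $\Phi$ contracts the trace norm, $|\psi(i\tau)|\le1$.

For $z=\frac12+i\tau$, put $\zeta=\sigma^{i\tau/2}\rho^{1/2-i\tau}\sigma^{i\tau/2}$, which has $\|\zeta\|_2=1$. Cauchy–Schwarz and the definition of $\gamma_{\rm KMS}$ give
$$|\psi(z)|^2\le\|\Phi(\sigma^{1/4}\zeta\sigma^{1/4})\|^2_{{\rm KMS},\sigma'}\le1-\gamma_{\rm KMS}(1-\|\Pi\zeta\|_2^2).$$
The block matrix
$$\begin{pmatrix}\Delta^{i\tau/2}\sqrt\rho&\zeta\\ \zeta^*&\Delta^{-i\tau/2}\sqrt\rho\end{pmatrix}$$
is positive, and it stays positive when $\Pi$ is applied entrywise. A positive block matrix satisfies $\|X_{12}\|_2^2\le\|X_{11}\|_2\|X_{22}\|_2$. Since $\Pi$ commutes with $\Delta$, this gives $\|\Pi\zeta\|_2^2\le\|\xi\|_2^2=1-h^2$.

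The three-lines theorem now yields $|\psi(x)|\le(1-\gamma_{\rm KMS}h^2)^x$ for $0\le x\le\frac12$. Letting $x\downarrow0$ gives $J\ge-\log(1-\gamma_{\rm KMS}h^2)\ge\gamma_{\rm KMS}h^2$.

For the second claim, let $\mathcal R=\mathbb M^{\rm KMS}_\sigma\Phi^*(\mathbb M^{\rm KMS}_{\sigma'})^{-1}$ be the Petz channel. It maps $\sigma'$ to $\sigma$. Monotonicity of the BKM metric [LR] gives
$$2\operatorname{Re}\langle Z,Z-\mathcal R\Phi Z\rangle_{{\rm BKM},\sigma}\ge\|Z\|^2_{{\rm BKM},\sigma}-\|\mathcal R\Phi Z\|^2_{{\rm BKM},\sigma}\ge\gamma_{\rm BKM}\|Z-E_*Z\|^2_{{\rm BKM},\sigma}.$$
So the eigenvalues of $\mathrm{id}-\mathcal R\Phi-\frac12\gamma_{\rm BKM}(\mathrm{id}-E_*)$ have nonnegative real part. This operator is self-adjoint for $\langle\cdot,\cdot\rangle_{{\rm KMS},\sigma}$, hence positive for that inner product. The claim follows because $\langle Z,\mathcal R\Phi Z\rangle_{{\rm KMS},\sigma}=\|\Phi Z\|^2_{{\rm KMS},\sigma'}$. ∎

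## 4. The entropy loss controls $V_N$

This is the main step. The estimate has no logarithmic loss, and its constant tends to $1$ as $N\to\infty$.

**Lemma 7.** If $a\sigma\le\rho\le\kappa\sigma$ with $a>0$, then
$$\gamma_{\rm BKM}V_N\le u^2J,\qquad u=1+\Big(\frac{\kappa}{4aN}\Big)^{1/4}.$$

The proof uses two tools.

**A sum of squares.** Let $U=(U_j)$ be Kraus operators of $\Phi$. Products with $U$ are taken componentwise, and $\|\cdot\|_2^2$ is summed over the components. For matrices $\mu,\nu>0$ and any $Z$, put $X=(L_\mu+R_\nu)^{-1}Z$ and
$$\Lambda(\mu,\nu;Z)=\langle Z,X\rangle-\langle\Phi Z,(L_{\Phi\mu}+R_{\Phi\nu})^{-1}\Phi Z\rangle .$$
For every output matrix $Y$, expanding the squares gives
$$\begin{aligned}&\|(UX^*-Y^*U)\mu^{1/2}\|_2^2+\|(UX-YU)\nu^{1/2}\|_2^2\\&\qquad=\langle Z,X\rangle-2\operatorname{Re}\langle Y,\Phi Z\rangle+\langle Y,(L_{\Phi\mu}+R_{\Phi\nu})Y\rangle\ \ge\ \Lambda(\mu,\nu;Z).\end{aligned}\tag{7}$$
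Equality holds for $Y=(L_{\Phi\mu}+R_{\Phi\nu})^{-1}\Phi Z$. This is the remainder in the Lesniewski–Ruskai argument, also used in [GG2].

**Mellin–Plancherel identities.** Let $F(z)=\sum_kw_ky_k^z$ be a finite sum, with $y_k>0$ and $w_k$ in a Hilbert space. Define $F^+(t)$, $F^-(t)$, $F^\circ(t)$ by replacing each $y^z$ with
$$\frac y{y+t},\qquad\frac t{y+t},\qquad\frac{\sqrt{ty}}{1+ty}$$
respectively. Put
$$\mathsf S_b(F)=\frac\pi2\int_{\mathbb R}\frac{\|F(b+i\tau)\|^2}{|\sin\pi(b+i\tau)|^2}d\tau,$$
and define $\mathsf C_b(F)$ in the same way with $\cos$ in place of $\sin$. The formula $\int_0^\infty t^{z-1}(1+t)^{-1}dt=\pi/\sin\pi z$ and Plancherel's theorem give
$$\int_0^\infty t^{2b}\|F^\pm\|^2\frac{dt}t=\mathsf S_b(F)\quad(0<\pm b<1),\qquad \int_0^\infty t^{-2b}\|F^\circ\|^2\frac{dt}t=\mathsf C_b(F)\quad(|b|<\tfrac12).\tag{8}$$
If $F(0)=0$, then $F^+=-F^-=O(\min(t,1/t))$. The Mellin transform then extends analytically to $|\operatorname{Re}z|<1$, so the first identity holds for both signs and all $|b|<1$. In that case Cauchy–Schwarz gives
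$$\mathsf S_{1/4}(F)^2\le\mathsf S_0(F)\,\mathsf S_{1/2}(F).\tag{9}$$
Finally, on both lines $z=\pm\frac14+i\tau$ we have $|\sin\pi z|^2=|\cos\pi z|^2=\frac12+\sinh^2\pi\tau$.

*Proof of Lemma 7.* If $X$ is an expression in $(\rho,\sigma)$, let $X'$ be the same expression in $(\rho',\sigma')$, and put $\partial X=UX-X'U$. Set
$$W(z)=\rho'^{-z}U\rho^z-\sigma'^{-z}U\sigma^z,\qquad M=\kappa/a .$$
Note that $W(0)=0$.

**Step 1: a formula for $J$.** Let $\rho=\sum r_ip_i$ and $\sigma=\sum s_jq_j$ be the spectral decompositions, and put
$$X_t=(L_\rho+tR_\sigma)^{-1}\rho=\sum_{i,j}\frac{r_i}{r_i+ts_j}\,p_iq_j .$$
From $\log y=\int_0^\infty\big(\frac y{y+t}-\frac1{1+t}\big)\frac{dt}t$ and the equality case of (7),
$$J=\int_0^\infty\Lambda(\rho,t\sigma;\rho)\frac{dt}t=\int_0^\infty\Big(\|\partial(X_t^*)\rho^{1/2}\|_2^2+t\|\partial(X_t)\sigma^{1/2}\|_2^2\Big)\frac{dt}t .$$
The two vectors in the integrand are the $+$ transforms of
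$$\partial(\sigma^{-z}\rho^z)\rho^{1/2}=-\sigma'^{-z}W(-z)\rho^{z+1/2},\qquad \partial(\rho^z\sigma^{-z})\sigma^{1/2}=\rho'^{\,z}W(z)\sigma^{1/2-z}.$$
Applying (8) with $b=0$ and $b=\frac12$ gives $J=J_1+J_2$, where
$$J_1=\frac\pi2\int_{\mathbb R}\frac{\|W(i\tau)\rho^{1/2}\|_2^2}{\sinh^2\pi\tau}d\tau,\qquad J_2=\frac\pi2\int_{\mathbb R}\frac{\|\rho'^{1/2}W(\frac12+i\tau)\|_2^2}{\cosh^2\pi\tau}d\tau .$$

**Step 2: a quadratic form at $\sigma$ that is bounded by $J$.** Put $T=\rho^{1/2}\sigma^{-1/2}$ and
$$Q=\int_0^\infty\frac{\Lambda(\sigma,t\sigma;T\sigma)}{1+Nt}\,dt .$$
We claim that $Q\le u^2J$.

Apply (7) with $X=(\Delta+t)^{-1}T$ and the trial matrix $Y=X'$. Since $T^*=\Delta^{-1/2}T$, we have $X^*=\Delta^{1/2}(1+t\Delta)^{-1}T$. Therefore
$$Q\le\int_0^\infty\frac{\|F^\circ(t)\|_2^2+\|F^-(t)\|_2^2}{1+Nt}\frac{dt}t,\qquad F(z)=\partial(\Delta^zT)\,\sigma^{1/2}.\tag{10}$$
Direct multiplication shows that $F=A+B$, where
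$$A(z)=-\sigma'^{\,z}W(z)\rho^{1/2}\sigma^{-z},\qquad B(z)=\sigma'^{\,z}\rho'^{1/2}W(z+\tfrac12)\sigma^{-z}.$$
Indeed, the two terms $\mp\sigma'^{\,z}\rho'^{-z}U\rho^{z+1/2}\sigma^{-z}$ cancel.

We have $A(0)=0=B(-\frac12)$. On the imaginary axis the outer factors are unitary, so
$$\mathsf S_0(A)=J_1,\qquad\mathsf C_0(B)=J_2.$$
The order bounds $a\sigma\le\rho\le\kappa\sigma$ also hold for the primed pair. They give
$$\|A(\tfrac12+i\tau)\|_2^2\le M\|\rho'^{1/2}W(\tfrac12+i\tau)\|_2^2,\qquad \|B(-\tfrac12+i\tau)\|_2^2\le M\|W(i\tau)\rho^{1/2}\|_2^2 .$$
Apply (9) to $A$ and to $\widetilde B(z)=B(z-\frac12)$:
$$\mathsf C_{1/4}(A)=\mathsf S_{1/4}(A)\le\sqrt{MJ_1J_2},\qquad \mathsf S_{-1/4}(B)=\mathsf S_{1/4}(\widetilde B)\le\sqrt{MJ_1J_2}.$$

In (10), split $(F^\circ,F^-)=(B^\circ,A^-)+(A^\circ,B^-)$. Bound the weight $(1+Nt)^{-1}$ by $1$ on the first pair and by $(4Nt)^{-1/2}$ on the second. Minkowski's inequality and (8) give
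$$\sqrt Q\le\sqrt{\mathsf C_0(B)+\mathsf S_0(A)}+\left(\frac{\mathsf C_{1/4}(A)+\mathsf S_{-1/4}(B)}{2\sqrt N}\right)^{1/2}\le\Big(1+\big(\tfrac M{4N}\big)^{1/4}\Big)\sqrt J,$$
where we used $2\sqrt{J_1J_2}\le J$. This proves the claim.

**Step 3: $Q\ge\gamma_{\rm BKM}V_N$.** Let
$$\mathbb M_NX=\int_0^1N^\theta\sigma^\theta X\sigma^{1-\theta}d\theta=f(N\Delta)(X)\,\sigma .$$
A scalar computation gives $\mathbb M_N^{-1}=\int_0^\infty(L_\sigma+tR_\sigma)^{-1}(1+Nt)^{-1}dt$, and likewise for $\sigma'$. Now take $X=\mathbb M_N^{-1}(T\sigma)=f(N\Delta)^{-1}T$. Completing the square shows that
$$Q=\min_Y\int_0^1N^\theta G_\theta(Y)\,d\theta,$$
where
$$G_\theta(Y)=\langle X,\sigma^\theta X\sigma^{1-\theta}\rangle-2\operatorname{Re}\langle\Phi^*Y,\sigma^\theta X\sigma^{1-\theta}\rangle+\langle Y,\sigma'^{\,\theta}Y\sigma'^{\,1-\theta}\rangle .$$
The monotonicity form of Lieb's concavity theorem [Uh] states that
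$$\langle\Phi^*Y,\sigma^\theta(\Phi^*Y)\sigma^{1-\theta}\rangle\le\langle Y,\sigma'^{\,\theta}Y\sigma'^{\,1-\theta}\rangle\qquad(0\le\theta\le1).$$
Hence $G_\theta\ge0$, and we may drop the factor $N^\theta\ge1$. With $Z=\mathbb M^{\rm BKM}_\sigma X$, this gives
$$Q\ge\|Z\|^2_{{\rm BKM},\sigma}-\|\Phi Z\|^2_{{\rm BKM},\sigma'}\ge\gamma_{\rm BKM}\langle X-EX,\mathbb M_\sigma^{\rm BKM}(X-EX)\rangle .$$
Since $(X-EX)\sigma^{1/2}=f(N\Delta)^{-1}\eta$, the last inner product equals $V_N$. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 4

*Proof of Theorem 2.* As in [LWW, GG2], we mix with the reference state. For $0<a<1$, the state $\rho_a=(1-a)\rho+a\sigma$ satisfies $E_*\rho_a=\sigma$ and $a\sigma\le\rho_a\le\kappa\sigma$. We need two known facts (see [GG2, §2.4]; the second is due to Gao and Zhao):
$$J(\rho_a)\le(1-a)J(\rho),\qquad D(\rho_a\|\sigma)\ge(1-a+a\log a)D(\rho\|\sigma).\tag{11}$$

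The first holds because $J(\sigma)=0$ and $J$ is convex: it is a linear function minus a conditional entropy of the Stinespring dilation. For the second, let $\varphi(s)=D(\rho_{1-s}\|\sigma)$. Then $(1-s)\ddot\varphi(s)$ is the squared BKM norm of $\rho-\sigma$ at $\sigma+\frac s{1-s}\rho$, so it is nonincreasing. Chebyshev's integral inequality gives
$$\varphi(s)=\int_0^1\frac{(s-r)_+}{1-r}\,(1-r)\ddot\varphi(r)\,dr\ge\big(s+(1-s)\log(1-s)\big)\varphi(1).$$

Apply Lemmas 5–7 to $\rho_a$ and use (11). With $p=1+\frac{a\log a}{1-a}$, we obtain
$$\sqrt{pD}\le\Big(\frac u{\sqrt{\gamma_{\rm BKM}}}+\frac v{\sqrt{\gamma_{\rm KMS}}}\Big)\sqrt J.\tag{12}$$
Choose $N=R\kappa(1+\log\kappa)$ with $R\ge1$. Then $7+\log N\le(7+\log R)(1+\log\kappa)$, so
$$u\le1+(4aR)^{-1/4},\qquad v\le\Big(1+\frac{7+\log R}{2\sqrt R}\Big)\sqrt{2+\log N}.$$
Take $a$ small and then $R$ large, both depending only on $\varepsilon$. Since $\log(1+\log\kappa)=o(\log\kappa)$, this proves the last inequality of the theorem.

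For the explicit bound take $a=1/20$ and $R=e^8$. Then $p>0.84$, $u<1.21$ and $v<1.14\sqrt{10+2\log\kappa}$. Cauchy–Schwarz in (12) gives
$$0.84\,D\le\Big(\frac{1.21^2}4+\frac{1.14^2}3\Big)\Big(\frac4{\gamma_{\rm BKM}}+\frac{6(5+\log\kappa)}{\gamma_{\rm KMS}}\Big)J .$$
The first factor on the right is less than $0.8$. Finally use $\gamma_{\rm KMS}\ge\gamma_{\rm BKM}/2$. ∎

*Proof of Theorem 1.* Fix $\sigma$ and $\kappa$. By Grönwall's lemma, $P_t-E$ has norm at most $e^{-t\lambda_\bullet(\sigma)}$ for the inner product $\langle\cdot,\mathbb M_\sigma^\bullet\,\cdot\rangle$. By duality, the channel $\Phi=P_{t*}$ has $\gamma_\bullet\ge1-e^{-2t\lambda_\bullet(\sigma)}$. For faithful $\rho$ we have $J/t\to I(\rho)$ as $t\downarrow0$. Lemmas 6 and 7 therefore give
$$2\lambda_{\rm KMS}h^2\le I,\qquad 2\lambda_{\rm BKM}(\sigma)V_N\le u^2I .$$
Since $\mathcal E(\rho)\ge\lambda_{\rm KMS}h^2$, inequality (0) improves the first estimate in the symmetric classes. In all three classes,
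$$2c\,\lambda_{\rm KMS}h^2\le I.\tag{13}$$

The preceding proof now gives (12) with $(I,\,2\lambda_{\rm BKM}(\sigma),\,2c\lambda_{\rm KMS})$ in place of $(J,\gamma_{\rm BKM},\gamma_{\rm KMS})$. This yields the differential forms of (2) and (3). The differential form of the lower bound in (1) follows directly from Theorem 2 as $t\downarrow0$.

The flow preserves faithfulness and the conditions $E_*\rho=\sigma$ and $\rho\le\kappa\sigma$. So Grönwall's lemma gives the stated lower bounds on $\alpha(\sigma,\kappa)$. Taking $\kappa=C$ and varying $\sigma$ gives those on $\alpha$. Singular states are covered by continuity of $\rho\mapsto D(\rho\|E_*\rho)=D(\rho\|\sigma_0)-D(E_*\rho\|\sigma_0)$, where $\sigma_0$ is any faithful invariant state.

For the upper bound take $\rho=\sigma+s\,\mathbb M_\sigma^{\rm BKM}X$ with $X=X^*$ and $EX=0$. Then $E_*\rho=\sigma$. As $s\to0$, the ratio $I/(2D)$ tends to the quotient defining $\lambda_{\rm BKM}(\sigma)$ [LWW, Lemma 2.2]. Self-adjoint $X$ suffice because $\mathcal L$, $E$ and $\mathbb M_\sigma^{\rm BKM}$ preserve adjoints. ∎

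*Proof of Corollary 4.* Every amplification has BKM gap at least $\lambda_{\rm GNS}$ and KMS gap equal to $\lambda_{\rm KMS}$. Conversely, as in [LWW, Theorem 5.2], test $X\otimes|0\rangle\langle1|$ at the state proportional to $\sigma\otimes\operatorname{diag}(r,1)$. The BKM quotient weights the parameter $\theta$ by $r^\theta$, so it tends to the GNS quotient of $X$ as $r\downarrow0$. Hence
$$\lambda_{\rm BKM}(\mathcal L\otimes\mathrm{id}_n)=\lambda_{\rm GNS}(\mathcal L)\qquad(n\ge2),\tag{14}$$
and Theorem 1 applies to each amplification. The constant $2$ is optimal by chain (i) below, for which $C_{\rm cb}=\operatorname{Tr}\sigma^{-1}$ and $\log C_{\rm cb}\sim\log C$. ∎

## 6. Proof of Theorem 3

**Lower bound on $m$.** For a primitive semigroup of index at most $C$ we have $\Delta\le C$. Apply Lemma 5 with $\kappa=C$ and $N=C(1+\log C)^2$, omitting $V_N$. This gives $D\le(1+o(1))h^2\log C$. With (13), we obtain $\liminf m(C)\log C\ge c$.

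**The first coefficient in (3).** Let $E$ be the ergodic projection of $\mathcal L_0\otimes\mathrm{id}_2$. The generators $\mathcal L_0\otimes\mathrm{id}_2+s(\mathrm{id}-E)$ are KMS-symmetric and have the same index. They satisfy $\lambda_{\rm KMS}=\frac12+s$ and, by (14), $\alpha\le\lambda_{\rm BKM}=s$. Letting $s\downarrow0$ shows that the coefficient cannot be decreased.

It remains to construct, in each class, primitive families with the following properties:

* $\log C$ tends to infinity with bounded increments;
* $\lambda_{\rm BKM}/\lambda_{\rm KMS}$ stays bounded below;
* $\limsup\alpha\log C/\lambda_{\rm KMS}$ exceeds $c$ by an arbitrarily small amount.

Since $m$ is nonincreasing, such families give $\limsup m(C)\log C\le c$. The first term of (3) is negligible along them, so they also show that $c$ is optimal in (3).

### The GNS-symmetric and general classes

Fix $\beta>0$ and let $\sigma_j\propto e^{-\beta j}$ on $\{0,\dots,n\}$. Consider two chains with stationary law $\sigma$. Both jump from $j$ to $j-1$ at rate $1$. In addition:

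* chain (i) jumps from $j$ to $j+1$ at rate $e^{-\beta}$, and is reversible;
* chain (ii) jumps from $0$ to $j\ge1$ at rate $(\sigma_j-\sigma_{j+1})/\sigma_0$, where $\sigma_{n+1}=0$.

For a real function $F$ with $F_0=0$, put $x_j=\sqrt{\sigma_j}F_j$. Then $\operatorname{Var}F\le\|x\|^2$, and the two Dirichlet forms are
$$\sum_{j\ge1}(x_j-e^{-\beta/2}x_{j-1})^2,\qquad\sum_{j\ge1}x_j(x_j-e^{-\beta/2}x_{j-1}).$$
So the Poincaré gaps are at least $(1-e^{-\beta/2})^2$ and $1-e^{-\beta/2}$.

Embed a chain with rates $q_{jk}$ in $M_{n+1}$, using the jump operators $\sqrt{q_{jk}}|k\rangle\langle j|$ and strong dephasing. Off-diagonal matrix units are then eigenvectors with large real eigenvalues. Hence $\lambda_{\rm BKM}=\lambda_{\rm KMS}$ equals the Poincaré gap, and chain (i) gives a GNS-symmetric semigroup.

Test the diagonal state $\rho_j\propto e^{\beta^2j}$. Both $D$ and $\log C$ equal $\beta n+O(1)$ as $n\to\infty$. The entropy production is $\beta+\beta^2$ times the mean downward drift under $\rho$. That drift is at most $1-e^{-\beta-\beta^2}$ for (i), and at most $1$ for (ii). Thus $\limsup_n\alpha\log C/\lambda_{\rm KMS}$ is at most
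$$\frac{(\beta+\beta^2)(1-e^{-\beta-\beta^2})}{2(1-e^{-\beta/2})^2}\qquad\text{and}\qquad\frac{\beta+\beta^2}{2(1-e^{-\beta/2})}$$
respectively. These tend to $2$ and $1$ as $\beta\downarrow0$.

### The KMS-symmetric class

**The generator.** Fix $0<\beta\le1$ and $n\ge1$. On $\mathbb C^{n+1}$, let $\mathbf 1=(1,\dots,1)$ and define
$$H=\operatorname{diag}(\beta j)_{j=0}^n,\qquad K_{ij}=\frac1{2\cosh(\beta(i-j)/4)},\qquad G=e^{-H/4}Ke^{H/4}.$$
Then $G+G^*=|\mathbf 1\rangle\langle\mathbf 1|$. Let $k$ be the least eigenvalue of $K$; it is positive by (16) below.

Extend these matrices by zero to $\mathbb C\Omega\oplus\mathbb C^{n+1}$, and let $P$ be the projection onto the second summand. For $\ell>0$ put
$$\sigma\propto e^{-\ell P-H},\qquad w=e^{-(\ell+H)/2}\mathbf 1,$$
$$Y_1=|\Omega\rangle\langle\mathbf 1|,\qquad Y_2=|w\rangle\langle\Omega|,\qquad \widehat G=G+\tfrac12\|w\|^2|\Omega\rangle\langle\Omega|,$$
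$$\mathcal LX=\widehat G^*X+X\widehat G-Y_1^*XY_1-Y_2^*XY_2+2k[P,[P,X]] .$$
This is a Lindbladian because $\widehat G+\widehat G^*=Y_1^*Y_1+Y_2^*Y_2$. It is KMS-symmetric because $\widehat G\sigma^{1/2}=\sigma^{1/2}\widehat G^*$ and $Y_2\sigma^{1/2}=\sigma^{1/2}Y_1^*$.

**The gaps.** The forms $\operatorname{Re}\langle X,\sigma^\theta\mathcal L(X)\sigma^{1-\theta}\rangle$ are nonnegative for $0\le\theta\le1$, with or without the dephasing term [LWW, Lemma 2.1]. They are unchanged when a scalar is added to $X$, and the variance is at most the squared norm. So we may assume $\langle\Omega,X\Omega\rangle=0$.

The block-diagonal and off-diagonal parts of $X$ decouple. On the off-diagonal part, dephasing gives coercivity $2k$. For $X=PXP$ we have $P\mathcal L(X)P=G^*X+XG$. With $\zeta=\sigma^{1/4}X\sigma^{1/4}$, the KMS form is then
$$\langle\zeta,K\zeta+\zeta K\rangle\ge2k\|\zeta\|_2^2 .$$
Thus $\mathcal L$ is primitive and $\lambda_{\rm KMS}\ge2k$.

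On the block $X=PXP$, the BKM quotient is independent of $\ell$. It is strictly positive, because the forms are nonnegative for all $\theta$ and positive near $\theta=\frac12$. Since $\mathcal L$ stays bounded as $\ell\to\infty$, the ratio $\lambda_{\rm BKM}/\lambda_{\rm KMS}$ stays bounded below.

**The test state.** Let $\phi\in\mathbb C^{n+1}$ be the unit vector with $\phi_j\propto(-1)^j\binom nj$, and let $\rho=|\phi\rangle\langle\phi|$. Both $D(\rho\|\sigma)$ and $\log C$ equal $\ell+O(1)$.

Since $\phi\perp\mathbf 1$, we have $\mathcal L_*\rho=G\rho+\rho G^*$ and $\langle\phi,P_{t*}(\rho)\phi\rangle=1-O(t^2)$. So the von Neumann entropy of $P_{t*}\rho$ is $o(t)$, and
$$-\frac d{dt}\Big|_{0^+}D(P_{t*}\rho\|\sigma)=\langle\phi,(HG+G^*H)\phi\rangle=:I_n .$$
This number does not depend on $\ell$. Therefore
$$\limsup_{\ell\to\infty}\frac{\alpha\log C}{\lambda_{\rm KMS}}\le\frac{I_n}{4k}.\tag{15}$$

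**Estimating $k$ and $I_n$.** Write $\hat x(\theta)=\sum_jx_je^{ij\theta}$ and $b=2\pi^2/\beta$. We use the Fourier integrals
$$\frac1{2\cosh(y/4)}=\int_{\mathbb R}\frac{e^{iyt}\,dt}{\cosh2\pi t},\qquad \frac y2\tanh\frac y4=\int_{\mathbb R}(1-\cos yt)\frac{2\pi\cosh2\pi t}{\sinh^22\pi t}\,dt .$$

The first gives $\langle x,Kx\rangle=\int|\hat x(\beta t)|^2\operatorname{sech}(2\pi t)\,dt$. Keep only $|t|\le2\pi/\beta$, and pair $t$ with $t-2\pi/\beta$. For $|s|\le b$,
$$\operatorname{sech}(b+s)+\operatorname{sech}(b-s)=\frac{2\cosh b\cosh s}{\cosh^2b+\sinh^2s}\ge\frac2{\cosh b},$$
because $\cosh^2b\ge1+\cosh s$. Parseval's identity then gives
$$k\ge\frac{4\pi}{\beta\cosh b}.\tag{16}$$

Next, $(HG+G^*H)_{ij}=\frac{\beta(i+j)}2-\frac y2\tanh\frac y4$, where $y=\beta(i-j)$. Since $\sum_j\phi_j=0$, the second Fourier integral gives
$$I_n=\int_{\mathbb R}|\hat\phi(\beta t)|^2\,\frac{2\pi\cosh2\pi t}{\sinh^22\pi t}\,dt,\qquad|\hat\phi(\theta)|^2=\frac{4^n\sin^{2n}(\theta/2)}{\binom{2n}n}.$$
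The measure $|\hat\phi(\beta t)|^2dt$ has mass $2\pi/\beta$ per period. As $n\to\infty$, it concentrates at the odd multiples of $\pi/\beta$. The double pole at $t=0$ contributes nothing in the limit, because $|\hat\phi(\theta)|^2\le(2n+1)\sin^{2n}(\theta/2)$. Hence
$$\lim_{n\to\infty}I_n=\frac{8\pi^2}\beta\sum_{j\ge1\text{ odd}}\frac{\cosh jb}{\sinh^2jb}.$$
Together with (16), this gives
$$\limsup_{n\to\infty}\frac{I_n}{4k}\le\frac\pi2\cosh b\sum_{j\ge1\text{ odd}}\frac{\cosh jb}{\sinh^2jb}.$$
The right side tends to $\pi/2$ as $\beta\downarrow0$. By (15), the proof is complete. ∎
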